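\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}

\newcommand{\conv}{{\mathrm{conv}}\,}
\newcommand{\ee}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\di}{\diamondsuit}

\begin{document}

\title{SYMMETRIZATIONS THAT PRESERVE MEAN WIDTH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be an $i$-dimensional subspace of $\R^n$, $n\ge 2$. It is proved that if $1\le i\le n-1$, a symmetrization of compact convex sets (or of convex bodies) with respect to $H$ is monotonic, preserves mean width, and leaves $H$-symmetric sets unchanged if and only if it is Minkowski symmetrization. An explicit example shows that this is false when $i=0$. The two results settle, for all $i$ and $n$, a problem posed by Bianchi, Gardner, and Gronchi in 2016.

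The extent of the failure for $i=0$ is determined. The three properties force the symmetral of $K$ to be $(K+(-K))/2$ precisely when $K$ contains the origin or lies in a line through it. A purely metric characterization of central symmetrization follows. It is also shown that if $i\ge 1$ and the images are not required to be symmetric, then the maps with the three properties are those that take $K$ to $(1-t)K+tK^{\dagger}$, where $K^{\dagger}$ is the reflection of $K$ in $H$ and $t\in[0,1]$ is fixed. No continuity, covariance, or translation invariance is assumed.
\end{abstract}

\maketitle

\section{Introduction}

A simple way to make a convex set symmetric is to average it with its mirror image. If $H$ is a subspace of $\R^n$ and $K^{\dagger}$ is the reflection in $H$ of a compact convex set $K$, the result is the {\em Minkowski symmetral}
\begin{equation}\label{MH}
M_HK=\frac12K+\frac12K^{\dagger}.
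\end{equation}
When $H$ is a hyperplane, this process is the companion of Steiner symmetrization. It preserves mean width where the latter preserves volume, and it is a basic tool in the study of successive symmetrals; see, for example, \cite{BGG22}, \cite{BG}, and \cite{Kla}. When $H=\{o\}$, where $o$ is the origin, (\ref{MH}) gives the {\em central symmetral}
$$\Delta K=\frac12K+\frac12(-K),$$
which is half the difference body of $K$.

The known characterizations of these maps are of two kinds. Those of the first kind rely on the linear group. Ludwig \cite{Lud} showed that up to a factor, $\Delta$ is the only continuous, translation invariant, $SL(n)$-covariant Minkowski valuation. Gardner, Hug, and Weil \cite[Corollary~8.4]{GHW} obtained the same conclusion for continuous, translation invariant, $GL(n)$-covariant maps with $o$-symmetric values, with no valuation property.

Those of the second kind, due to Bianchi, Gardner, and Gronchi \cite{BGG17}, rely on set inclusion. A {\em symmetrization} with respect to $H$ is a map $\di$ from a class of sets to its $H$-symmetric members. Three properties of $M_H$ are evident: it is monotonic, it preserves mean width, and it leaves $H$-symmetric sets unchanged. It is proved in \cite[Section~9]{BGG17} that when $H$ is a hyperplane, no other symmetrization has these properties (and indeed that a weaker form of the third suffices). For subspaces of smaller dimension, the characterization in \cite{BGG17} needs a fourth assumption, that $\di(K+y)=\di K$ whenever $K$ is $H$-symmetric and $y\in H^{\perp}$. This is a strong requirement, since it prescribes $\di$ on enough sets to give $\di K\subset M_HK$ for all $K$; see Proposition~\ref{prpBGG}. The following question is \cite[Problem~11.4]{BGG17}.

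\smallskip

{\bf Problem}. {\em Let $\dim H=i\in\{0,\dots,n-2\}$. Is there a symmetrization that is monotonic, mean width preserving, and invariant on $H$-symmetric sets, but not invariant under translations orthogonal to $H$ of $H$-symmetric sets?}

\smallskip

Saroglou \cite{Sar} took up the list of problems in \cite{BGG17} and obtained answers to some of them, but left this one open. We know of no later solution. It turns out that the answer depends on $i$.

\smallskip

{\bf Theorem A}. {\em If $1\le \dim H\le n-1$, a symmetrization of compact convex sets, or of convex bodies, is monotonic, mean width preserving, and invariant on $H$-symmetric sets if and only if it is Minkowski symmetrization.} (See Theorem~\ref{thmA}; the case $\dim H=n-1$ is the one known from \cite{BGG17}.)

\smallskip

{\bf Theorem B}. {\em If $n\ge 2$ and $H=\{o\}$, there is a symmetrization of compact convex sets, and of convex bodies, that has these three properties but takes some translates of the unit ball to sets that are not balls. It can be chosen to be continuous, homogeneous of degree 1, and $O(n)$ covariant.} (See Theorem~\ref{thmB}.)

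\smallskip

Thus the answer to the problem is affirmative for $i=0$ and negative for $1\le i\le n-2$. Examples show that none of the three properties can be dropped from Theorem~A. Theorem~B prompts one to ask how much of $\Delta$ the three properties do determine, and this has an exact answer.

\smallskip

{\bf Theorem C}. {\em Let $n\ge 2$ and let $K$ be a compact convex set. Every monotonic, mean width preserving $o$-symmetrization that is invariant on $o$-symmetric sets takes $K$ to $\Delta K$ if and only if $K$ contains the origin or is contained in a line through the origin.} (See Theorem~\ref{thmo} and Corollary~\ref{corC}.)

\smallskip

One consequence, Corollary~\ref{cormetric}, is that $\Delta$ is the only retraction of the compact convex sets containing the origin onto the $o$-symmetric ones that does not increase the $L_1$ distance between support functions.

Some steps in our proofs have parallels in \cite{GHW}. The idea there is that a projection is a limit of nonsingular linear maps. A continuous and $GL(n)$-covariant operation therefore commutes with projection onto lines, so the support function of its value in a direction $u$ depends only on the support functions of its arguments at $\pm u$. The classification is then a question about a function of a few real variables.

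At first sight this idea is unavailable here, since no covariance is assumed and mean width is not an affine notion. However, when $i\ge 1$, a comparison with very large $H$-symmetric sets converts the preservation of a single mean width into an inequality for the mean widths of {\em all} linear images of a section orthogonal to $H$ (Lemma~\ref{lemGL}). We can then let the linear map tend to a projection. When $i=0$, there is no room for this comparison. Instead, we replace the function of two variables in \cite[Lemma~8.1]{GHW} by an upper envelope, and show that the preservation of mean width bounds its rate of growth (Lemma~\ref{lemstep}).

Once these results are in hand, a formula of the type found in \cite{GHW} holds even for maps whose values are not symmetric. This leads to a stronger classification.

\smallskip

{\bf Theorem D}. {\em If $1\le \dim H\le n-1$, a map from the compact convex sets to themselves is monotonic, mean width preserving, and invariant on $H$-symmetric sets if and only if it takes each $K$ to $(1-t)K+tK^{\dagger}$, for some fixed $0\le t\le 1$. If $n\ge 2$ and $H=\{o\}$, the same holds for maps defined on the compact convex sets that contain the origin.} (See Theorems~\ref{thmD} and~\ref{thmDo}.)

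\smallskip

Related maps that preserve volume instead of mean width are studied, for hyperplanes $H$, in \cite{BGGK}.

The plan of the paper is as follows. Section~\ref{prelim} fixes notation, and Section~\ref{background} records two known facts in the form we need. The properties under study are listed in Section~\ref{properties}. Section~\ref{examples} contains examples, including the one for Theorem~B. Theorems~A, C, and~D are proved in Sections~\ref{positive}, \ref{origin}, and~\ref{arbitrary}, respectively.

\section{Definitions and preliminaries}\label{prelim}

We assume throughout that $n\ge 2$. The unit ball and unit sphere in $\R^n$ are $B^n$ and $S^{n-1}$, and $\kappa_n$ is the volume of $B^n$. We write $[x,y]$ for the segment joining $x$ and $y$, $l_u$ for the line spanned by $u\neq o$, and $X|S$ for the orthogonal projection of $X$ onto a subspace $S$. For $a\in\R$, put $a^+=\max\{a,0\}$ and $a^-=\max\{-a,0\}$. Integrals over $S^{n-1}$ are with respect to $(n-1)$-dimensional Hausdorff measure $\mathcal{H}^{n-1}$, and $\gamma_k$ is the standard Gaussian measure on a $k$-dimensional Euclidean space.

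The letter $H$ always denotes a subspace of dimension $i\in\{0,\dots,n-1\}$. If $v=\xi+\eta$, where $\xi\in H$ and $\eta\in H^{\perp}$, then $v^{\dagger}=\xi-\eta$ is the reflection of $v$ in $H$. A set $X$ is {\em $H$-symmetric} if $X^{\dagger}=X$. When $H=\{o\}$, we say {\em $o$-symmetric}.

The class of nonempty compact convex sets in $\R^n$ is denoted by $\K^n$. Its subclasses $\K^n_n$, $\K^n_o$, and $\K^n_s$ consist of the sets with interior points ({\em convex bodies}), the sets containing $o$, and the $o$-symmetric sets, respectively. Convergence is in the Hausdorff metric. We abbreviate $\conv(K\cup L)$ to $K\vee L$.

The {\em support function} of $K\in\K^n$ is $h_K(v)=\max\{v\cdot x:x\in K\}$, $v\in\R^n$. It is sublinear, and $K\subset L$ if and only if $h_K\le h_L$. We have
$$h_{K+L}=h_K+h_L,\qquad h_{K\vee L}=\max\{h_K,h_L\},\qquad h_{\phi K}(v)=h_K(\phi^tv),$$
where $\phi$ is linear and $\phi^t$ is its transpose. In particular,
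\begin{equation}\label{hMH}
h_{M_HK}(v)=\frac12\left(h_K(v)+h_K(v^{\dagger})\right).
\end{equation}

The mean width of $K$ is a constant multiple of its first intrinsic volume
\begin{equation}\label{V1}
V_1(K)=\frac{1}{\kappa_{n-1}}\int_{S^{n-1}}h_K(u)\,du.
\end{equation}
This functional is continuous, Minkowski linear, and invariant under isometries. It does not depend on the ambient space, so it can be computed by the analog of (\ref{V1}) in any subspace containing $K$. For a segment it is the length. By (\ref{V1}),
\begin{equation}\label{strict}
K\subset L\ \text{ and }\ V_1(K)=V_1(L)\quad\Longrightarrow\quad K=L.
\end{equation}
All these facts are in \cite{Sch}. The {\em $L_1$ metric} on $\K^n$ (see \cite{Vit}) is
$$\delta_1(K,L)=\int_{S^{n-1}}|h_K(u)-h_L(u)|\,du.$$

\section{Some background results}\label{background}

Crandall and Tartar \cite{CT} observed that a map between functions that preserves order and integrals does not increase $L_1$ distances. Their argument applies to support functions, because these are closed under taking maxima.

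\begin{prp}\label{prpCT}
Suppose that $\Psi:\K^n\to\K^n$ preserves inclusion and mean width. Then for all $K,L\in\K^n$,
\begin{equation}\label{CT}
\int_{S^{n-1}}\left(h_{\Psi K}-h_{\Psi L}\right)^+\,du\le\int_{S^{n-1}}\left(h_K-h_L\right)^+\,du.
\end{equation}
\end{prp}

\begin{proof}
Since $\Psi K\vee\Psi L\subset\Psi(K\vee L)$, we have
$$V_1(\Psi K\vee\Psi L)-V_1(\Psi L)\le V_1(K\vee L)-V_1(L).$$
By (\ref{V1}), this is (\ref{CT}).
\end{proof}

The integrands in (\ref{CT}) are homogeneous of degree 1, so the inequality also holds for integrals over $\R^n$ with respect to $\gamma_n$.

The next result is due to Bianchi, Gardner, and Gronchi; see \cite[Theorem~7.1 and Corollary~7.3]{BGG17}. We include the short proof.

\begin{prp}\label{prpBGG}
Suppose that $\Psi:\K^n\to\K^n$ preserves inclusion and that $\Psi(L+y)=L$ whenever $L\in\K^n$ is $H$-symmetric and $y\in H^{\perp}$. Then $\Psi K\subset M_HK$ for all $K\in\K^n$.
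\end{prp}

\begin{proof}
Let $v=\xi+\eta$, where $\xi\in H$ and $\eta\in H^{\perp}$. Choose $y\in H^{\perp}$ with $2y\cdot\eta=h_K(v)-h_K(v^{\dagger})$; if $\eta=o$, both sides vanish. Then
$$h_{K-y}(v)=h_{K-y}(v^{\dagger})=h_{M_HK}(v).$$
The set $L=(K-y)\vee(K-y)^{\dagger}$ is $H$-symmetric and $K\subset L+y$. Hence $\Psi K\subset L$, and so $h_{\Psi K}(v)\le h_L(v)=h_{M_HK}(v)$.
\end{proof}

\section{Properties of symmetrizations}\label{properties}

Let $\B$ be $\K^n$ or $\K^n_n$. When $H=\{o\}$, we also allow $\B=\K^n_o$. We consider the following properties of a map $\Psi:\B\to\K^n$, which are to hold for all $K,L\in\B$.

\medskip

1. (Monotonicity) $K\subset L\Rightarrow\Psi K\subset\Psi L$.

2. (Preservation of mean width) $V_1(\Psi K)=V_1(K)$.

3. (Invariance on $H$-symmetric sets) $K^{\dagger}=K\Rightarrow\Psi K=K$.

4. (Invariance under translations orthogonal to $H$ of $H$-symmetric sets) If $K^{\dagger}=K$ and $y\in H^{\perp}$, then $\Psi(K+y)=\Psi K$.

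\medskip

Property~4 is considered only for $\B=\K^n$ and $\B=\K^n_n$. We call $\Psi$ {\em admissible} if it has Properties~1--3. We call it a {\em symmetrization} (an {\em $o$-symmetrization}, if $H=\{o\}$) when its values are $H$-symmetric members of $\B$, and then denote it by $\di$.

\begin{lem}\label{lemhull}
If $\Psi$ is admissible, then $\Psi K\subset K\vee K^{\dagger}$ for all $K\in\B$.
\end{lem}

\begin{proof}
The set $K\vee K^{\dagger}$ belongs to $\B$, is $H$-symmetric, and contains $K$.
\end{proof}

The next lemma allows us to use lower-dimensional sets even when the map is given only on convex bodies.

\begin{lem}\label{lemext}
Every admissible map $\Psi:\K^n_n\to\K^n$ extends to an admissible map on $\K^n$. If the values of $\Psi$ are $H$-symmetric, so are those of the extension.
\end{lem}

\begin{proof}
For $K\in\K^n$, define
$$\overline{\Psi}K=\bigcap_{\ee>0}\Psi(K+\ee B^n).$$
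As $\ee$ decreases to $0$, the sets $\Psi(K+\ee B^n)$ decrease, and hence converge, to $\overline{\Psi}K\in\K^n$. Therefore
$$V_1(\overline{\Psi}K)=\lim_{\ee\to 0}V_1(K+\ee B^n)=V_1(K).$$
Clearly $\overline{\Psi}$ is monotonic. It has Property~3 because $K+\ee B^n$ is $H$-symmetric whenever $K$ is. If $K\in\K^n_n$, then $\Psi K\subset\overline{\Psi}K$, and (\ref{strict}) gives equality. The last statement is immediate.
\end{proof}

\section{Examples of symmetrizations}\label{examples}

\subsection{Minkowski symmetrization and its relatives}\label{subknown}

For $0\le t\le 1$, the map $K\mapsto(1-t)K+tK^{\dagger}$ is admissible. It is a symmetrization when $t=1/2$, and $M_H$ also has Property~4.

For $i\ge 1$, the {\em fiber symmetral} $F_HK$ is obtained by replacing each nonempty section $K\cap(x+H^{\perp})$, $x\in H$, by its Minkowski symmetral. Fiber symmetrization has Properties~1, 3, and~4, and $F_HK\subset M_HK$. For $1\le i\le n-2$, the {\em Minkowski--Blaschke symmetral} of $K$ is obtained by averaging $h_K$ over the orthogonal maps that fix $H$ pointwise. This symmetrization has Properties~1, 2, and~4, and it leaves unchanged the sets that are invariant under those maps. See \cite[Section~3]{BGG17} for both constructions.

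\subsection{A new $o$-symmetrization}

For $K\in\K^n$, let $\widehat{K}=K\vee\{o\}$. Define $\di_0\{o\}=\{o\}$ and otherwise
\begin{equation}\label{di0}
\di_0K=\frac{V_1(K)}{V_1(\widehat{K})}\,\Delta\widehat{K}.
\end{equation}

\begin{thm}\label{thmB}
The map $\di_0$ is an admissible $o$-symmetrization on $\K^n$ and on $\K^n_n$. It is continuous, homogeneous of degree 1, and $O(n)$ covariant, but it does not have Property~4.
\end{thm}

\begin{proof}
Since $V_1(\Delta\widehat{K})=V_1(\widehat{K})$, the map $\di_0$ preserves mean width. If $o\in K$, then $\di_0K=\Delta K$, so Property~3 holds. It is clear that $\di_0$ takes convex bodies to $o$-symmetric convex bodies.

For monotonicity, note that $h_{\widehat{K}}=h_K^+$ and $h_K=h_K^+-h_K^-$. So for $K\neq\{o\}$, (\ref{V1}) gives
$$\lambda(K):=\frac{V_1(K)}{V_1(\widehat{K})}=1-\frac{\int_{S^{n-1}}h_K^-\,du}{\int_{S^{n-1}}h_K^+\,du}.$$
If $K$ is enlarged, the numerator of the last fraction does not increase and its denominator does not decrease. Thus $\{o\}\neq K\subset L$ implies $0\le\lambda(K)\le\lambda(L)$. Since also $o\in\Delta\widehat{K}\subset\Delta\widehat{L}$, we obtain $\di_0K\subset\di_0L$. The case $K=\{o\}$ is trivial.

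Homogeneity and $O(n)$ covariance follow from (\ref{di0}), as does continuity at each $K\neq\{o\}$. Continuity at $\{o\}$ follows from $\di_0K\subset\Delta\widehat{K}$.

Finally, let $u\in S^{n-1}$ and $K=B^n+2u$. The width of $\widehat{K}$ is $3$ in the direction $u$ and $2$ in the directions orthogonal to $u$. Hence $\di_0K$ is not a ball, whereas $\di_0B^n=B^n$.
\end{proof}

\section{Symmetrization in subspaces of positive dimension}\label{positive}

In this section, $i\ge 1$ and $\di$ is an admissible symmetrization on $\K^n$. Let $x\in H$ and let $A\subset H^{\perp}$ be a nonempty compact convex set. By Lemma~\ref{lemhull}, $\di(x+A)\subset x+H^{\perp}$, so
\begin{equation}\label{Aprime}
\di(x+A)=x+A',
\end{equation}
where $A'\subset H^{\perp}$ is $o$-symmetric. By assumption, $V_1(A')=V_1(A)$. The crucial step is that one half of this equality survives every linear transformation.

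\begin{lem}\label{lemGL}
If $A$ and $A'$ are as in (\ref{Aprime}), then $V_1(\phi A')\le V_1(\phi A)$ for every nonsingular linear map $\phi:H^{\perp}\to H^{\perp}$.
\end{lem}

\begin{proof}
Let $m=n-i$ and $E=\phi^{-1}(B^n\cap H^{\perp})$, so that $h_E(\eta)=|\phi^{-t}\eta|$ for $\eta\in H^{\perp}$. Choose a unit vector $e\in H$; it is here that we need $i\ge 1$. For $R,\lambda>0$, the ellipsoid
$$Z=x-Re+R\lambda E$$
is $H$-symmetric, so $\di Z=Z$. If $v=\xi+\eta$, where $\xi\in H$ and $\eta\in H^{\perp}$, then
$$h_{x+A}(v)-h_Z(v)=h_A(\eta)+Rp(v),\qquad\text{where}\quad p(v)=\xi\cdot e-\lambda h_E(\eta),$$
and similarly for $A'$. Apply the Gaussian form of (\ref{CT}) with $K=x+A$ and $L=Z$, and subtract the integral of $(Rp)^+$ from both sides. This gives
\begin{align*}
\int_{\R^n}\Big(\big(h_{A'}(\eta)&+Rp(v)\big)^+-\big(Rp(v)\big)^+\Big)\,d\gamma_n(v)\\
&\le\int_{\R^n}\Big(\big(h_{A}(\eta)+Rp(v)\big)^+-\big(Rp(v)\big)^+\Big)\,d\gamma_n(v).
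\end{align*}
The integrand on the right is at most $|h_A(\eta)|$ in absolute value. As $R\to\infty$, it tends to $h_A(\eta)$ where $p(v)>0$ and to $0$ where $p(v)<0$, and the set $\{p=0\}$ has measure zero. The same applies on the left, with $A'$ in place of $A$. Put $G(s)=\gamma_1((s,\infty))$. By dominated convergence and integration over $\xi$, we obtain
$$\int_{H^{\perp}}h_{A'}(\eta)\,G\big(\lambda h_E(\eta)\big)\,d\gamma_m(\eta)\le\int_{H^{\perp}}h_{A}(\eta)\,G\big(\lambda h_E(\eta)\big)\,d\gamma_m(\eta).$$

Now substitute $\eta=\phi^ty/\lambda$. Then $\lambda h_E(\eta)=|y|$ and $\lambda h_A(\eta)=h_{\phi A}(y)$, and likewise for $A'$. After cancelling a positive factor, we have
$$\int_{H^{\perp}}\big(h_{\phi A}(y)-h_{\phi A'}(y)\big)\,G(|y|)\,\exp\left(-\frac{|\phi^ty|^2}{2\lambda^2}\right)dy\ge 0.$$
The function $|y|\,G(|y|)$ is integrable over $H^{\perp}$, so we may let $\lambda\to\infty$ to get
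$$\int_{H^{\perp}}\big(h_{\phi A}(y)-h_{\phi A'}(y)\big)\,G(|y|)\,dy\ge 0.$$
By polar coordinates and (\ref{V1}) in $H^{\perp}$, the last integral is a positive multiple of $V_1(\phi A)-V_1(\phi A')$.
\end{proof}

We can now pass from nonsingular maps to projections, as in \cite[Lemma~4.1]{GHW}.

\begin{lem}\label{lemfiber}
If $x\in H$ and $A\subset H^{\perp}$ is a nonempty compact convex set, then $\di(x+A)=x+\Delta A$.
\end{lem}

\begin{proof}
Let $A'$ be as in (\ref{Aprime}) and let $u\in H^{\perp}$ be a unit vector. For $k\in\N$, let $\phi_k$ be the linear map of $H^{\perp}$ that fixes $u$ and multiplies the vectors orthogonal to $u$ by $1/k$. Then $\phi_kA\to A|\,l_u$ and $\phi_kA'\to A'|\,l_u$ as $k\to\infty$. Lemma~\ref{lemGL} and the continuity of $V_1$ yield
$$2h_{A'}(u)=V_1(A'|\,l_u)\le V_1(A|\,l_u)=h_A(u)+h_A(-u).$$
Therefore $A'\subset\Delta A$. Since $V_1(A')=V_1(A)=V_1(\Delta A)$, the result follows from (\ref{strict}).
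\end{proof}

\begin{thm}\label{thmA}
Let $1\le i\le n-1$. A symmetrization on $\K^n$ or on $\K^n_n$ is admissible if and only if it is Minkowski symmetrization. In particular, every admissible symmetrization has Property~4.
\end{thm}

\begin{proof}
We know that $M_H$ is admissible and has Property~4. Conversely, let $\di$ be an admissible symmetrization. By Lemma~\ref{lemext}, we may assume that it is defined on $\K^n$.

Let $L\in\K^n$ be $H$-symmetric and let $y\in H^{\perp}$. For each $x\in L|H$, we have $L\cap(x+H^{\perp})=x+A$, where $A\subset H^{\perp}$ is $o$-symmetric. By monotonicity and Lemma~\ref{lemfiber},
$$\di(L+y)\supset\di(x+A+y)=x+\Delta(A+y)=x+A.$$
Taking the union over $x$, we see that $\di(L+y)\supset L$. These two sets have the same mean width, so $\di(L+y)=L$.

Proposition~\ref{prpBGG} now shows that $\di K\subset M_HK$ for all $K\in\K^n$, and equality follows from (\ref{strict}).
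\end{proof}

\begin{ex}\label{exneed}
{\em All three assumptions in Theorem~\ref{thmA} are needed. Let $\di K=K$ if $K$ is $H$-symmetric, and otherwise let $\di K$ be the $o$-symmetric ball with the same mean width as $K$. This symmetrization has Properties~2 and~3 but is not $M_H$. Using the ball for every $K$, we get one with Properties~1 and~2. When $i\le n-2$, Minkowski--Blaschke symmetrization shows that it is not enough to assume Property~3 for the sets that are rotationally symmetric about $H$.

Property~2 cannot be replaced by either inequality. The maps $K\mapsto K\vee K^{\dagger}$ and $K\mapsto F_HK$ both have Properties~1 and~3. The first never decreases mean width, the second never increases it, and neither is $M_H$.}
\end{ex}

\section{$o$-symmetrizations of sets containing the origin}\label{origin}

In this section, $H=\{o\}$. By Theorem~\ref{thmB}, the conclusion of Lemma~\ref{lemfiber} now fails. Let $\di$ be an admissible $o$-symmetrization on $\K^n_o$. If $\di$ were known to commute with projections, then $h_{\di K}(u)$ would be a function of $h_K(u)$ and $h_K(-u)$, by the argument of \cite[Lemma~8.1]{GHW}. As a substitute, define for $s,t\ge 0$,
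\begin{equation}\label{env}
f(s,t)=\sup\left\{h_{\di K}(u):K\in\K^n_o,\ u\in S^{n-1},\ h_K(u)\le s,\ h_K(-u)\le t\right\}.
\end{equation}
The function $f$ is nondecreasing in each variable, and it is symmetric because $\di K$ is $o$-symmetric. By Lemma~\ref{lemhull},
\begin{equation}\label{fmax}
0\le f(s,t)\le\max\{s,t\}.
\end{equation}

The next lemma says, in effect, that $\partial f/\partial s\le 1/2$. The reason is that an increase in the support function of a set near $u$ must pay for an increase in the support function of its symmetral near both $u$ and $-u$.

\begin{lem}\label{lemstep}
Let $s>t\ge 0$, let $r=(s+t)/2$, and let $0<\ee<r$. Then
\begin{equation}\label{step}
f(s,t)\le f(s-\ee,t)+\frac{\ee}{2}\left(\frac{r}{r-\ee}\right)^{n-1}.
\end{equation}
\end{lem}

\begin{proof}
Fix $K\in\K^n_o$ and $u\in S^{n-1}$ with $h_K(u)\le s$ and $h_K(-u)\le t$, and choose $d>0$ with $K\subset dB^n$. Put $c=(s-t)/2$, so that $c+r=s$ and $r-c=t$. For large $R$, define
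$$L=\left(cu+R(B^n\cap u^{\perp})\right)\vee[-tu,(s-\ee)u]\qquad\text{and}\qquad L'=L\vee K.$$
Both sets belong to $\K^n_o$. Below, $o(1)$ denotes quantities that tend to $0$ as $R\to\infty$, uniformly in the directions concerned.

Write $v\in S^{n-1}$ as $v=\tau u+w$, where $w\in u^{\perp}$. For $\tau\ge 0$, we have
\begin{equation}\label{hL}
\begin{split}
h_L(v)&=\max\{c\tau+R|w|,\ (s-\ee)\tau\},\\
h_L(-v)&=\max\{-c\tau+R|w|,\ t\tau\}.
\end{split}
\end{equation}
For $\rho>0$, let $C(\rho)=\{v\in S^{n-1}:\tau>0,\ R|w|\le\rho\}$. If $\rho$ is fixed and $R\to\infty$, this cap shrinks to $u$ and
\begin{equation}\label{cap}
\mathcal{H}^{n-1}(C(\rho))=(1+o(1))\,\kappa_{n-1}(\rho/R)^{n-1}.
\end{equation}

We first estimate $h_{\di L'}-h_{\di L}$ from below. Let $v\in C(r-\ee)$. By (\ref{hL}), $h_L(v)\le s-\ee$. Moreover,
$$-c\tau+R|w|\le t-\ee+c(1-\tau)\le t$$
when $R$ is large, so $h_L(-v)\le t$. Therefore $h_{\di L}(v)\le f(s-\ee,t)$. On the other hand, $K\subset L'$ implies that
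$$h_{\di L'}(v)\ge h_{\di K}(v)=h_{\di K}(u)+o(1).$$
The function $h_{\di L'}-h_{\di L}$ is even and nonnegative. Integrating it over $C(r-\ee)$ and $-C(r-\ee)$ and using (\ref{cap}), we obtain
\begin{equation}\label{lower}
V_1(\di L')-V_1(\di L)\ge 2\left(\frac{r-\ee}{R}\right)^{n-1}\big(h_{\di K}(u)-f(s-\ee,t)+o(1)\big).
\end{equation}

Next, we estimate $h_{L'}-h_L=(h_K-h_L)^+$ from above. By (\ref{hL}), $h_L\ge R|w|-c$ on $S^{n-1}$, while $h_K\le d$. So if $R>d+c$, the function $(h_K-h_L)^+$ vanishes outside the caps $\pm C(d+c)$. Let $v\in C(d+c)$. Then $h_K(-v)\le t+o(1)$ and $h_L(-v)\ge t-o(1)$, so
$$\big(h_K(-v)-h_L(-v)\big)^+=o(1).$$
Also, $h_K(v)\le s+o(1)$ and $h_L(v)\ge\max\{c+R|w|,\,s-\ee\}-o(1)$. It follows that $(h_K(v)-h_L(v))^+$ is at most $\ee+o(1)$ if $v\in C(r)$, and is $o(1)$ otherwise. By (\ref{cap}),
\begin{equation}\label{upper}
V_1(L')-V_1(L)\le\left(\frac{r}{R}\right)^{n-1}\big(\ee+o(1)\big).
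\end{equation}

Since $\di$ preserves mean width, the left-hand sides of (\ref{lower}) and (\ref{upper}) are equal. Multiplying by $R^{n-1}$ and letting $R\to\infty$, we get
$$h_{\di K}(u)\le f(s-\ee,t)+\frac{\ee}{2}\left(\frac{r}{r-\ee}\right)^{n-1}.$$
Taking the supremum over $K$ and $u$ gives (\ref{step}).
\end{proof}

\begin{thm}\label{thmo}
Let $\di$ be an admissible $o$-symmetrization on $\B$, where $\B$ is $\K^n$, $\K^n_n$, or $\K^n_o$. Then $\di K=\Delta K$ for every $K\in\B$ that contains the origin.
\end{thm}

\begin{proof}
By Lemma~\ref{lemext} and restriction, we may assume that $\B=\K^n_o$. Let $s>t>0$, and choose $N\in\N$ so large that $\ee=(s-t)/N<t$. Apply Lemma~\ref{lemstep} with $s$ replaced by $t+k\ee$, for $k=1,\dots,N$. In each case $r>t$, so $r/(r-\ee)\le t/(t-\ee)$. Adding the $N$ inequalities and using (\ref{fmax}), we obtain
$$f(s,t)\le t+\frac{s-t}{2}\left(\frac{t}{t-\ee}\right)^{n-1}.$$
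Letting $N\to\infty$ gives $f(s,t)\le(s+t)/2$. By (\ref{fmax}) and the symmetry of $f$, this holds for all $s,t>0$, and then for all $s,t\ge 0$ because $f$ is nondecreasing.

Now (\ref{env}) shows that for $K\in\K^n_o$ and $u\in S^{n-1}$,
$$h_{\di K}(u)\le f\big(h_K(u),h_K(-u)\big)\le h_{\Delta K}(u).$$
Thus $\di K\subset\Delta K$, and (\ref{strict}) completes the proof.
\end{proof}

\begin{cor}\label{corC}
For $K\in\K^n$, the following statements are equivalent.

$\mathrm{(i)}$ $\di K=\Delta K$ for every admissible $o$-symmetrization $\di$ on $\K^n$.

$\mathrm{(ii)}$ $\di_0K=\Delta K$, where $\di_0$ is defined by (\ref{di0}).

$\mathrm{(iii)}$ Either $o\in K$ or $K$ is contained in a line through $o$.
\end{cor}

\begin{proof}
Theorem~\ref{thmB} shows that (i) implies (ii).

Suppose that (iii) fails. Then $K$ contains linearly independent vectors $x$ and $y$, and we can choose $u\in S^{n-1}$ with $x\cdot u=0<y\cdot u$. Hence $h_K(u)>0$ and $h_K(-u)\ge 0$, which gives $h_{\Delta\widehat{K}}(u)=h_{\Delta K}(u)>0$. Since $o\notin K$, we have $V_1(K)<V_1(\widehat{K})$. Therefore $h_{\di_0K}(u)<h_{\Delta K}(u)$ and (ii) fails.

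Finally, assume (iii) and let $\di$ be admissible. If $o\in K$, Theorem~\ref{thmo} applies. If $K$ lies in a line through $o$, then by Lemma~\ref{lemhull}, $\di K$ is an $o$-symmetric segment in that line. It has the same length as $K$, so it is $\Delta K$.
\end{proof}

In the next corollary, neither monotonicity nor preservation of mean width is assumed.

\begin{cor}\label{cormetric}
Let $\di:\K^n_o\to\K^n_s$ be the identity on $\K^n_s$. Then
\begin{equation}\label{nonexp}
\delta_1(\di K,\di L)\le\delta_1(K,L)
\end{equation}
for all $K,L\in\K^n_o$ if and only if $\di=\Delta$.
\end{cor}

\begin{proof}
The map $\Delta$ satisfies (\ref{nonexp}) by the triangle inequality. Conversely, assume (\ref{nonexp}) and let $K\in\K^n_o$. Taking $L=\{o\}$, we get $V_1(\di K)\le V_1(K)$. Taking for $L$ an $o$-symmetric ball containing both $K$ and $\di K$, we get the reverse inequality. So $\di$ preserves mean width. If $K\subset L$, then
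$$\int_{S^{n-1}}|h_{\di L}-h_{\di K}|\,du\le\int_{S^{n-1}}(h_L-h_K)\,du=\int_{S^{n-1}}(h_{\di L}-h_{\di K})\,du,$$
which forces $h_{\di K}\le h_{\di L}$. Thus $\di$ is admissible and Theorem~\ref{thmo} applies.
\end{proof}

The class $\K^n_o$ cannot be replaced by $\K^n$ here, since $\di_0$ satisfies (\ref{nonexp}) on $\K^n$, by Proposition~\ref{prpCT}.

\section{Maps whose values need not be symmetric}\label{arbitrary}

We now drop the requirement that the images be $H$-symmetric. The first lemma recovers, from our hypotheses, the dependence on two values of the support function that is obtained from covariance in \cite{GHW}.

\begin{lem}\label{lemlocal}
Let $\Psi:\B\to\K^n$ be admissible, where either $i\ge 1$ and $\B=\K^n$, or $i=0$ and $\B=\K^n_o$. Let $K,L\in\B$ and $v\in\R^n$. Then
\begin{equation}\label{sum}
h_{\Psi K}(v)+h_{\Psi K}(v^{\dagger})=h_K(v)+h_K(v^{\dagger}).
\end{equation}
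Moreover, if $h_K$ and $h_L$ agree at both $v$ and $v^{\dagger}$, then $h_{\Psi K}(v)=h_{\Psi L}(v)$.
\end{lem}

\begin{proof}
The composition $M_H\circ\Psi$ is an admissible symmetrization on $\B$. By Theorem~\ref{thmA} or Theorem~\ref{thmo}, it equals $M_H$, and (\ref{sum}) follows from (\ref{hMH}).

Suppose that $h_K$ and $h_L$ agree at $v$ and $v^{\dagger}$, and let $J=K\vee L$. Then $h_J$ also agrees with them at these two points. By (\ref{sum}),
$$h_{\Psi K}(v)+h_{\Psi K}(v^{\dagger})=h_{\Psi J}(v)+h_{\Psi J}(v^{\dagger}).$$
Since $h_{\Psi K}\le h_{\Psi J}$, this implies $h_{\Psi K}(v)=h_{\Psi J}(v)$. In the same way, $h_{\Psi L}(v)=h_{\Psi J}(v)$.
\end{proof}

\begin{thm}\label{thmD}
Let $1\le i\le n-1$ and let $\B=\K^n$ or $\B=\K^n_n$. A map $\Psi:\B\to\K^n$ is admissible if and only if there is a $t\in[0,1]$ such that $\Psi K=(1-t)K+tK^{\dagger}$ for all $K\in\B$.
\end{thm}

\begin{proof}
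Maps of this form are admissible. Conversely, let $\Psi$ be admissible. By Lemma~\ref{lemext}, we may assume that $\B=\K^n$.

The image of a singleton $\{q\}$ has mean width zero, so it is a singleton $\{q'\}$, and $q'\in[q,q^{\dagger}]$ by Lemma~\ref{lemhull}. In particular, $q'|H=q|H$. Let $\eta\in H^{\perp}$ be a unit vector. By Lemma~\ref{lemlocal} with $v=\eta$, there is a function $g_{\eta}:\R\to\R$ such that
\begin{equation}\label{geta}
q'\cdot\eta=g_{\eta}(q\cdot\eta)
\end{equation}
for all $q\in\R^n$. Since $q'\in[q,q^{\dagger}]$, we have $|g_{\eta}(b)|\le|b|$ for all $b\in\R$.

Let $K\in\K^n$ and $v=\xi+\eta$, where $\xi\in H\setminus\{o\}$. Put
$$a=\frac12\big(h_K(v)+h_K(v^{\dagger})\big)\qquad\text{and}\qquad b=\frac12\big(h_K(v)-h_K(v^{\dagger})\big).$$
The point $q=a\xi/|\xi|^2+b\eta$ satisfies $q\cdot v=h_K(v)$ and $q\cdot v^{\dagger}=h_K(v^{\dagger})$. So Lemma~\ref{lemlocal} and (\ref{geta}) give
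\begin{equation}\label{formula}
h_{\Psi K}(v)=q'\cdot v=a+g_{\eta}(b).
\end{equation}

We claim that $g_{\eta}$ is linear. Let $e\in H$ be a unit vector, let $T>0$, and let $K_0=[-e-T\eta,\,e+T\eta]$. If $v=\rho e+\eta$ and $0<|\rho|<T$, then $h_{K_0}(v)=T+\rho$ and $h_{K_0}(v^{\dagger})=T-\rho$. By (\ref{formula}) and (\ref{sum}),
$$h_{\Psi K_0}(\rho e+\eta)=T+g_{\eta}(\rho)\qquad\text{and}\qquad h_{\Psi K_0}(\rho e-\eta)=T-g_{\eta}(\rho).$$
Since $g_{\eta}$ is continuous at $0$, these equations also hold for $\rho=0$. Their left-hand sides are convex functions of $\rho$, so $g_{\eta}$ is affine on $(-T,T)$. As $T$ is arbitrary and $g_{\eta}(0)=0$, we have $g_{\eta}(b)=\lambda_{\eta}b$, where $|\lambda_{\eta}|\le 1$. This proves the claim.

Given unit vectors $\eta_1,\eta_2\in H^{\perp}$, choose $q\in H^{\perp}$ orthogonal to neither. Then $q'$ is a multiple of $q$, and (\ref{geta}) shows that the multiplier equals both $\lambda_{\eta_1}$ and $\lambda_{\eta_2}$. So $\lambda_{\eta}=\lambda$ does not depend on $\eta$. With $t=(1-\lambda)/2$, equation (\ref{formula}) becomes
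$$h_{\Psi K}(v)=(1-t)h_K(v)+th_K(v^{\dagger}).$$
By homogeneity, this holds whenever $v\notin H\cup H^{\perp}$, and by continuity it holds for all $v$.
\end{proof}

\begin{thm}\label{thmDo}
Let $H=\{o\}$. A map $\Psi:\K^n_o\to\K^n$ is admissible if and only if there is a $t\in[0,1]$ such that $\Psi K=(1-t)K+t(-K)$ for all $K\in\K^n_o$.
\end{thm}

\begin{proof}
Only the necessity requires proof. Let $x\neq o$. The set $\Psi[o,x]$ contains $\Psi\{o\}=\{o\}$, is contained in $[-x,x]$, and has length $|x|$. Hence
$$\Psi[o,x]=[-t(x)x,\,(1-t(x))x]$$
for some $t(x)\in[0,1]$. If $x$ and $y$ are linearly independent, there is a $v$ with $x\cdot v=y\cdot v=1$, and then Lemma~\ref{lemlocal} gives $t(x)=t(y)$. Since $n\ge 2$, it follows that $t(x)=t$ is constant.

Let $K\in\K^n_o$ and $u\in S^{n-1}$, and put $a=h_K(u)$ and $b=h_K(-u)$. We must show that $h_{\Psi K}(u)=(1-t)a+tb$. If $a=b=0$, this follows from Lemma~\ref{lemlocal} with $L=\{o\}$. Otherwise, choose linearly independent $x$ and $y$ with $x\cdot u=a$ and $y\cdot u=b$, and let $L=\conv\{o,x,-y\}$. On the convex cone
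$$C=\{v\in\R^n:x\cdot v\ge 0,\ y\cdot v\ge 0\},$$
we have $h_L(v)=x\cdot v$ and $h_L(-v)=y\cdot v$. In particular, $h_{\Psi K}(u)=h_{\Psi L}(u)$, by Lemma~\ref{lemlocal}. By (\ref{sum}), the sum of the subadditive functions $h_{\Psi L}(v)$ and $h_{\Psi L}(-v)$ is additive on $C$, so each of them is additive on $C$.

Write $u=v_1+v_2$, where $x\cdot v_1=a$, $y\cdot v_1=0$, $x\cdot v_2=0$, and $y\cdot v_2=b$. Then $v_1,v_2\in C$. The function $h_L$ agrees with $h_{[o,x]}$ at $\pm v_1$ and with $h_{[o,-y]}$ at $\pm v_2$. Using Lemma~\ref{lemlocal} once more, we conclude that
$$h_{\Psi L}(u)=h_{\Psi L}(v_1)+h_{\Psi L}(v_2)=h_{\Psi[o,x]}(v_1)+h_{\Psi[o,-y]}(v_2)=(1-t)a+tb.\qedhere$$
\end{proof}

Theorem~\ref{thmB} shows that $\K^n_o$ cannot be replaced by $\K^n$ in Theorem~\ref{thmDo}. We have not attempted to list all admissible $o$-symmetrizations on $\K^n$. Nor do we know whether Theorem~\ref{thmA} has an analog for Minkowski--Blaschke symmetrization, in which reflection in $H$ is replaced throughout by the group of orthogonal maps fixing $H$ pointwise.

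\end{document}
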